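\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HW}{\widehat W}
\newcommand{\HD}{\widehat\Delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ap}{\alpha}
\DeclareMathOperator{\hot}{ht}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The largest simultaneous core of an affine Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Weyl group, weak order, core partition, Sommers region}
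\subjclass[2020]{17B22, 20F55, 05A17}
\maketitle

\noindent
Consider an irreducible root system $\Delta$ of rank $n$ with Coxeter number $h$, exponents $e_1,\dots,e_n$ and affine Weyl group $\HW$. An element $w\in\HW$ is {\it dominant\/} if it moves the fundamental alcove into the fundamental chamber. Such an element is determined by the point $w^{-1}(0)$ of the coroot lattice. Given a positive integer $b$, the {\it Sommers region\/} $\cS_b$ is the set on which all affine roots of height $b$ are non-negative. We call a dominant $w$ a {\it $b$-core\/} if $w^{-1}(0)\in\cS_b$.

If $b$ is prime to $h$, then $\cS_b$ is congruent to the $b$-fold dilation of the closed fundamental alcove \cite{fan,som97}, and there are $\prod_i (b+e_i)/(1+e_i)$ cores \cite{hai}. Up to taking inverses, the $(h+1)$-cores are the minimal elements of Cellini and Papi \cite{cp}, and the $(h-1)$-cores are the maximal elements of Sommers \cite{som05}. These parametrize the ad-nilpotent ideals of a Borel subalgebra and the strictly positive ones, respectively. Panyushev \cite{pan} studied the elements that belong to both classes.

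In type $A_{h-1}$, the $b$-cores correspond to the partitions with no hook of length $h$ or $b$, which were counted by Anderson \cite{and}. Olsson and Stanton \cite{os} found the largest of these partitions and asked whether its diagram contains all the others. Vandehey \cite{van} proved that it does, and Fayers \cite{fay} gave a second proof using alcoves. Thiel and Williams \cite{tw} carried the subject over to other root systems. They defined the size of a core as a weighted count of its inversions and showed, for simply-laced $\Delta$, that it is maximized by a single core $w_b$. With Stucky they extended this to all types \cite{stw}. They also proposed a much stronger statement.

\begin{conj}[Thiel--Williams {\cite[\S6]{tw}}; see also \cite{stw}]
Let $b$ be prime to $h$. Then the inversion set of $w_b$ contains that of every $b$-core. In other words, $w_b$ is the greatest $b$-core in the weak order.
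\end{conj}

As far as we know, this has been accessible only where the cores have a concrete model: partitions, or chains of ideals when $b\equiv\pm1\pmod h$. We prove the conjecture for all $\Delta$ and $b$, by a short argument that does not use the classification. The proof also covers the twisted affine root systems (Theorem~\ref{main}).

Our set-up resembles that of \cite{pan}. There a dominant element is encoded by one integer for each node of the extended Dynkin diagram. The defining inequalities become bounds on these integers, subject to a single linear equation whose coefficients are the marks of the diagram. Panyushev uses this {\it extended system\/} for counting. We keep track of the roots attached to the integers as well. They satisfy a linear relation with the same positive coefficients, and this forces a certain ideal associated with the core to be strictly positive (Theorem~\ref{box}). The conjecture follows.

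Sections~\ref{prelim} and \ref{review} set up the notation and recall the properties of $\cS_b$. The main theorem is proved in Section~\ref{largest}. In Section~\ref{noncoprime} we show that, in the untwisted case, a greatest $b$-core exists only if $b$ is prime to $h$. In Section~\ref{springer} we replace $b/h$ by an arbitrary elliptic slope and place the corresponding affine Springer fibre in an explicit Schubert variety.

\section{Notation and basic facts}\label{prelim}

\subsection*{Affine roots}
Let $\HD$ be the set of real roots of an affine Kac--Moody algebra of type $X_N^{(r)}$, $r\in\{1,2,3\}$. The simple roots are $\ap_0,\dots,\ap_n$, and $\delta=\sum_{i=0}^n c_i\ap_i$ is the minimal positive imaginary root. We number the nodes as in \cite{kac}, except that the numbering is reversed for $A_{2n}^{(2)}$. Thus $c_0=1$ in all cases. Put
\[
h=\sum_{i=0}^n c_i,\qquad \Pi=\{\ap_1,\dots,\ap_n\},\qquad \theta=\delta-\ap_0 ,
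\]
and let $V$ be the Euclidean space spanned by $\Pi$. By \cite[Prop.\,6.3]{kac},
\[
\HD=\{\ap+k\delta\mid \ap\in\Delta,\ k\in K_\ap\}.
\]
Here $\Delta\subset V$ is an irreducible root system with base $\Pi$, non-reduced only for $A_{2n}^{(2)}$. Each $K_\ap$ is $\Z$, $r\Z$ or $1+2\Z$, and the last occurs only if $r=2$. Consequently,
\begin{equation}\label{K}
\text{if $b$ is prime to $r$ and $k\in\Z$, then}\quad bk\in K_\ap\iff k\in K_\ap .
\end{equation}
The conjecture concerns the untwisted case $r=1$. Then every $K_\ap$ is $\Z$, $\theta$ is the highest root of $\Delta$, and $h$ is its Coxeter number.

Let $\varpi_1^\vee,\dots,\varpi_n^\vee$ be the basis of $V$ dual to $\Pi$. Write $P^\vee$ for the lattice it generates and $\rho^\vee$ for its sum. The {\it height\/} of a root is the sum of its coefficients in the simple roots, so that $\hot(\ap+k\delta)=(\ap,\rho^\vee)+kh$.

\subsection*{Alcoves and the weak order}
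We regard $\ap+k\delta$ as the function $x\mapsto(\ap,x)+k$ on $V$. The affine Weyl group $\HW$ acts on $V$ by affine maps, and on roots by $(w\beta)(x)=\beta(w^{-1}x)$. It permutes the alcoves simply transitively. The stabilizer of $0$ is the Weyl group $W$ of $\Delta$. The fundamental chamber $\cC$ is defined by $\ap_i>0$ for $i\ge1$, and the fundamental alcove $\cA$ by $\ap_i>0$ for $i\ge 0$.

An element $w$ is {\it dominant\/} if $w\cA\subset\cC$. (Our $w$ is the inverse of the element used in \cite{pan}.) Each coset $Ww$ contains exactly one dominant element. Hence $w\mapsto w^{-1}(0)$ is a bijection from the dominant elements onto $\HW\cdot0$, which for $r=1$ is the coroot lattice $Q^\vee$.

The {\it inversion set\/} of $w$ is $N(w)=\{\beta\in\HD\mid \beta>0,\ w^{-1}\beta<0\}$, and its cardinality is the length $\ell(w)$. The {\it weak order\/} is defined by $w\le w'$ if $N(w)\subset N(w')$. Equivalently, a reduced expression for $w$ can be continued on the right to one for $w'$.

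\section{Regular coweights and the Sommers region}\label{review}

\noindent
For $r=1$ the results of this section are known \cite{fan,som97,thi}. We include proofs that apply to all $r$.

For $\beta=\ap+k\delta$ and $y\in V$, set $\beta[y]=(\ap,y)+kh=h\,\beta(y/h)$. In particular $\beta[\rho^\vee]=\hot\beta$. Call $y\in P^\vee$ {\it regular\/} if $\beta[y]\ne0$ for all $\beta\in\HD$. To each $w\in\HW$ we attach the point
\[
y_w=h\cdot w(\rho^\vee/h).
\]
Since $\rho^\vee/h\in\cA$, the point $y_w/h$ lies in $w\cA$. By construction,
\begin{equation}\label{height}
\beta[y_w]=\hot(w^{-1}\beta)\qquad(\beta\in\HD).
\end{equation}

\begin{lem}\label{regular}
The map $w\mapsto y_w$ is a bijection from $\HW$ onto the set of regular points of $P^\vee$. The element $w$ is dominant if and only if $y_w\in\cC$, and in that case
\begin{equation}\label{inv}
N(w)=\{k\delta-\ap\in\HD\mid \ap\in\Delta^+,\ 0<kh<(\ap,y_w)\}.
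\end{equation}
\end{lem}

\begin{proof}
By \eqref{height}, $y_w$ is a regular point of $P^\vee$. It determines $w$, because $y_w/h\in w\cA$.

Conversely, let $y\in P^\vee$ be regular. Then $y/h\in w\cA$ for some $w$. The numbers $(w\ap_i)[y]$, $0\le i\le n$, are positive integers, and $\sum_i c_i\,(w\ap_i)[y]=h=\sum_i c_i$. Hence they all equal $1$, which means that $y=y_w$.

The criterion for dominance is clear. By \eqref{height}, $N(w)$ consists of the positive roots $\beta$ with $\beta[y_w]<0$, and this gives \eqref{inv}.
\end{proof}

\begin{defn}
For a positive integer $b$, put
\[
\cS_b=\{x\in V\mid \beta(x)\ge0\text{ for all }\beta\in\HD\text{ with }\hot\beta=b\}.
\]
A {\it $b$-core\/} is a dominant element $w$ such that $w^{-1}(0)\in\cS_b$.
\end{defn}

\begin{prop}\label{walls}
Suppose $b$ is prime to $rh$. Then there is a unique $w_b\in\HW$ with $y_{w_b}=b\rho^\vee$. The roots of height $b$ are precisely
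\[
\beta_0=w_b^{-1}(b\delta-\theta)\quad\text{and}\quad \beta_i=w_b^{-1}(\ap_i),\ \ 1\le i\le n .
\]
In particular, $w_b(\cS_b)=b\overline{\cA}$, and $w_b$ is a $b$-core.
\end{prop}

\begin{proof}
Let $\beta=\ap+k\delta\in\HD$, and suppose that $\beta[b\rho^\vee]=b\hot\ap+kh$ is divisible by $b$. Then $b$ divides $k$. By \eqref{K}, $\beta'=\ap+(k/b)\delta$ is a root, and $\beta[b\rho^\vee]=b\hot\beta'$.

No root has height $0$. Hence $b\rho^\vee$ is regular, and Lemma~\ref{regular} provides the dominant element $w_b$.

The roots of height $1$ are the simple ones. Hence $\beta[b\rho^\vee]=b$ if and only if $\beta$ is one of $b\delta-\theta,\ap_1,\dots,\ap_n$. (The first of these is a root by \eqref{K}.) Now \eqref{height} gives the list of roots of height $b$, and therefore $w_b(\cS_b)=b\overline\cA$. As $0\in b\overline\cA$, we have $w_b^{-1}(0)\in\cS_b$.
\end{proof}

For $r=1$, this $w_b$ is the element in the conjecture.

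\section{The largest core}\label{largest}

\noindent
Throughout this section, $b$ is prime to $rh$. Given a dominant $w$, define $\gamma_i\in\Delta$ and $k_i\in\Z$ by
\[
w\beta_i=\gamma_i+k_i\delta\qquad(0\le i\le n).
\]
Then $k_i=\beta_i(w^{-1}(0))$. Also $\sum c_i\beta_i=b\delta$, by Proposition~\ref{walls}. Applying $w$ to this identity and using \eqref{height}, we obtain
\begin{equation}\label{system}
\sum_{i=0}^n c_ik_i=b,\qquad \sum_{i=0}^n c_i\gamma_i=0,\qquad (\gamma_i,y_w)=b-hk_i .
\end{equation}
The element $w$ is a $b$-core if and only if all $k_i\ge0$. The first equation is the analogue of the extended system of \cite[\S5]{pan}. The other two relate its solutions to the position of the alcove $w\cA$.

The roots $\gamma_1,\dots,\gamma_n$ are the images of $\ap_1,\dots,\ap_n$ under the linear part of $ww_b^{-1}$. In particular, they span $V$.

Consider the set
\[
I_b(w)=\{\gamma\in\Delta^+\mid(\gamma,y_w)>b\}.
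\]
Since $y_w\in\cC$, this is an ideal of $\Delta^+$, that is, an upward closed subset for the root order. By \eqref{system}, $w$ is a $b$-core exactly when none of the $\gamma_i$ belongs to $I_b(w)$. Recall that an ideal is {\it strictly positive\/} if it does not meet $\Pi$.

\begin{thm}\label{box}
If $w$ is a $b$-core, then $I_b(w)$ is strictly positive. Equivalently,
\[
1\le(\ap_j,y_w)\le b\qquad\text{for } j=1,\dots,n .
\]
\end{thm}

\begin{proof}
The lower bound holds because $y_w\in\cC\cap P^\vee$.

Fix $j$. The numbers $(\gamma_i,\varpi_j^\vee)$ are not all zero, since the $\gamma_i$ span $V$. By \eqref{system},
\[
\sum_{i=0}^n c_i(\gamma_i,\varpi_j^\vee)=0,
\]
and every $c_i$ is positive. Hence $(\gamma_i,\varpi_j^\vee)>0$ for some $i$. This $\gamma_i$ is then a positive root in which $\ap_j$ occurs with coefficient at least $1$. Since $y_w\in\cC$ and $k_i\ge0$, it follows that
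\[
(\ap_j,y_w)\le(\gamma_i,y_w)=b-hk_i\le b. \qedhere
\]
\end{proof}

In type $A$, the parallelepiped in Theorem~\ref{box} is the rhomboid that Fayers \cite{fay} uses to prove the containment theorem. Its vertex $b\rho^\vee$ comes from a core, and this is all that remains to be used.

\begin{thm}\label{main}
Let $\HD$ be of any affine type $X_N^{(r)}$, and let $b$ be prime to $rh$. Then every $b$-core $w$ satisfies
\[
N(w)\subset N(w_b)=\{k\delta-\ap\in\HD\mid\ap\in\Delta^+,\ 0<kh<b\hot\ap\}.
\]
Thus $w_b$ is the greatest $b$-core in the weak order, and the Thiel--Williams conjecture is true.
\end{thm}

\begin{proof}
By Theorem~\ref{box}, we have $(\ap,y_w)\le b\hot\ap=(\ap,y_{w_b})$ for all $\ap\in\Delta^+$. The inclusion now follows from \eqref{inv}, and $w_b$ is a $b$-core by Proposition~\ref{walls}.
\end{proof}

\begin{cor}\label{weights}
Let $f$ be any positive function on the positive affine roots. Among the $b$-cores, the sum $\sum_{\beta\in N(w)}f(\beta)$ attains its maximum at $w_b$ and nowhere else. In particular, for $r=1$ the core $w_b$ is the unique longest one, and
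\[
\ell(w_b)=\sum_{\ap\in\Delta^+}\Bigl\lfloor \frac{b\hot\ap}{h}\Bigr\rfloor .
\]
\end{cor}

\begin{proof}
If $w\ne w_b$, then $N(w)$ is a proper subset of $N(w_b)$. The formula for the length holds because $b\hot\ap$ is not divisible by $h$.
\end{proof}

The size statistics of \cite{tw,stw} are sums of this kind, for particular functions $f$.

For $b=h+1$ and $r=1$, Theorem~\ref{main} says that a root $\gamma$ is a sum of at most $\hot\gamma$ elements of any ideal; compare the description of minimal elements in \cite[\S2]{pan}. In type $A_{h-1}$, it says that every $(h,b)$-core partition can be grown into the largest one by steps that each add all addable boxes of one residue modulo $h$. This implies Vandehey's theorem. For bar partitions, which are related to type $A_{2n}^{(2)}$, a containment theorem is due to Bessenrodt and Olsson \cite{bo}.

\begin{exa}
Take $G_2$ with $\ap_1$ short, and $b=5$. The first equation of \eqref{system} reads $k_0+3k_1+2k_2=5$, and it has five non-negative solutions. For each of them, $y_w$ is the dominant $W$-conjugate of $(5-6k_1)\varpi_1^\vee+(5-6k_2)\varpi_2^\vee$. In the basis $\varpi_1^\vee,\varpi_2^\vee$ we get the following.
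\[
\begin{array}{c|ccccc}
(k_1,k_2)&(1,1)&(1,0)&(0,2)&(0,1)&(0,0)\\ \hline
y_w&(1,1)&(1,2)&(2,1)&(4,1)&(5,5)\\
\ell(w)&0&1&2&5&10
\end{array}
\]
\end{exa}

The next result shows that the cores reach every part of the parallelepiped.

\begin{prop}
Let $r=1$. As $w$ runs over the $b$-cores, the vector $\bigl(\lfloor(\ap_j,y_w)/h\rfloor\bigr)_{j=1}^n$ runs over the whole of $\{0,1,\dots,\lfloor b/h\rfloor\}^n$.
\end{prop}

\begin{proof}
By Theorem~\ref{box}, no other vectors occur. Conversely, take $\mu=\sum m_j\varpi_j^\vee$ with integers $0\le m_j\le\lfloor b/h\rfloor$, and put $y=b\rho^\vee-h\mu$. Then $y\in\cC$, and
\[
(\ap+k\delta)[y]=\bigl(\ap+(k-(\ap,\mu))\delta\bigr)[b\rho^\vee].
\]
So $y$ is regular, and $y=y_w$ for a dominant $w$. By the proof of Proposition~\ref{walls}, the roots $\beta$ with $\beta[y]=b$ are the $\ap_j+m_j\delta$ and $-\theta+(b-(\theta,\mu))\delta$. These are the roots $w\beta_i$. Their coefficients of $\delta$ are non-negative, because $(\theta,\mu)\le(h-1)b/h<b$. Hence $w$ is a $b$-core, and $\lfloor(\ap_j,y_w)/h\rfloor=\lfloor b/h\rfloor-m_j$.
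\end{proof}

\section{The case in which $b$ is not prime to $h$}\label{noncoprime}

\noindent
Here $r=1$. For partitions, it is classical that there are infinitely many $(h,b)$-cores when $h$ and $b$ have a common factor. The same holds in every type.

\begin{thm}
For a positive integer $b$, the following conditions are equivalent:
\begin{itemize}
\item[\sf (i)] $b$ is prime to $h$;
\item[\sf (ii)] there is a greatest $b$-core in the weak order;
\item[\sf (iii)] there are only finitely many $b$-cores.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii), and put $d=\gcd(b,h)$.

Let $\Delta_{[b]}$ be the set of $\gamma\in\Delta$ with $\hot\gamma\equiv b\pmod h$. These are the linear parts of the affine roots of height $b$. Suppose some $x\ne0$ satisfied $(\gamma,x)\ge0$ for all $\gamma\in\Delta_{[b]}$. We could choose such an $x$ in $Q^\vee$. Since $0\in\cS_b$, all positive multiples of $x$ would lie in $\cS_b$, contrary to (iii). Hence $\Delta_{[b]}$ spans $V$ and satisfies a linear relation all of whose coefficients are positive.

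Choose $a>0$ prime to $h$ with $ab\equiv d\pmod h$, and let $u\in W$ be the linear part of $w_a$. Then $a\rho^\vee\in u\rho^\vee+hQ^\vee$, whence $\Delta_{[b]}=u\Delta_{[d]}$. So $\Delta_{[d]}$ also spans $V$ and satisfies such a relation.

Let $\Delta'$ be the subsystem of roots in $\Delta$ whose height is divisible by $d$. Denote by $\Delta'_s$ its irreducible components. Let $\Pi_s\subset\Delta^+$, $\theta_s$ and $h_s$ be the base, the highest root and the Coxeter number of $\Delta'_s$. Put $\Sigma_s=\Pi_s\cup\{\delta-\theta_s\}$.

Every positive root in $\Delta'_s+\Z\delta$ is a sum of elements of $\Sigma_s$, and each of these has height at least $d$. Therefore all affine roots of height $d$ lie in $\bigcup_s\Sigma_s$. Their linear parts span $V$, so $\Delta'$ has rank $n$ and each $\Sigma_s$ contains one of them. The positive relation splits into one relation for each component, while the linear parts of a proper subset of $\Sigma_s$ are linearly independent. Hence every element of every $\Sigma_s$ has height $d$. Taking heights in $\delta=(\delta-\theta_s)+\theta_s$ gives $h=dh_s$. It follows that
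\[
\#\Delta'=\sum_s h_s\cdot\#\Pi_s=\frac{nh}{d}.
\]

On the other hand, the number of positive roots of height $j$ equals the number of exponents that are at least $j$, and the exponents are symmetric under $e\mapsto h-e$; see \cite[Ch.\,3]{hum}. Thus
\[
\#\Delta'=2\sum_{i=1}^n\Bigl\lfloor\frac{e_i}{d}\Bigr\rfloor
=\sum_{i=1}^n\Bigl(\Bigl\lfloor\frac{e_i}{d}\Bigr\rfloor+\Bigl\lfloor\frac{h-e_i}{d}\Bigr\rfloor\Bigr).
\]
The $i$-th summand on the right is at most $h/d$, with equality only if $d$ divides $e_i$. So $d$ divides all the exponents. Since $1$ is an exponent, $d=1$.
\end{proof}

\section{Other elliptic slopes}\label{springer}

\noindent
Again $r=1$. For $b$ prime to $h$, the $b$-cores index the cells of a homogeneous affine Springer fibre of slope $b/h$ \cite{som97}. We now extend Theorems~\ref{box} and \ref{main} to the other elliptic slopes. See \cite{gkm,oy} for background.

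Let $G$ be the simply connected complex group with root system $\Delta$, and let $\g=\mathfrak t\oplus\bigoplus_\ap\g_\ap$ be its Lie algebra. Put $F=\C((t))$ and $\cO=\C[[t]]$, and let $o$ be the base point of the affine Grassmannian $G(F)/G(\cO)$. A point $x\in V$ defines a grading of $\g[t,t^{-1}]$ by
\[
\deg_x(\g_\ap t^k)=(\ap,x)+k,\qquad \deg_x(\mathfrak t\,t^k)=k .
\]
Fix a positive rational number $\nu=b/m$, and from now on let $x=\nu\rho^\vee$. Let $P=P^+L$ be the parahoric subgroup of $x$. Its Levi subgroup $L$ corresponds to degree $0$, and its pro-unipotent radical $P^+$ to the positive degrees.

Let $\xi\in\g[t,t^{-1}]$ be homogeneous with $\deg_x\xi=\nu$. Assume that $\xi$ is regular semisimple and {\it elliptic}, so that it lies in no proper parabolic subalgebra defined over $F$. The affine Springer fibre of $\xi$ is the closed subset
\[
X_\xi=\{go\mid \Ad(g^{-1})\xi\in\g(\cO)\}.
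\]

\begin{thm}\label{elliptic}
\leavevmode
\begin{itemize}
\item[\sf (i)] Suppose $X_\xi$ meets the orbit $Pt^\lambda o$, where $\lambda\in Q^\vee$. Let $z$ be the dominant $W$-conjugate of $x+\lambda$. Then $(\ap_j,z)\le\nu$ for $j=1,\dots,n$.
\item[\sf (ii)] $X_\xi$ is contained in the Schubert variety $\overline{Po}$, whose dimension is $\sum_{\ap\in\Delta^+}\lfloor\nu\hot\ap\rfloor$.
\end{itemize}
\end{thm}

The first step of the proof is the contraction used in \cite{gkm}. The second is a local form of the familiar bound on the Harder--Narasimhan slopes of a semistable Higgs bundle; compare \cite{nit}.

\begin{proof}
(i) Let $s\in\C^*$ act by the rotation $t\mapsto s^mt$, combined with conjugation by the element $s^{b\rho^\vee}$ of the adjoint torus. On the component of degree $j$, this is multiplication by $s^{mj}$. The action therefore preserves $X_\xi$. It fixes $L$ pointwise, fixes $t^\lambda o$, and contracts $P^+$ to the identity as $s\to0$. Since $X_\xi$ is closed, it contains a point $lt^\lambda o$ with $l\in L$.

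The element $\Ad(t^{-\lambda}l^{-1})\xi$ lies in $\g[t]$ and is homogeneous of degree $\nu$ for $\deg_{x+\lambda}$. Conjugating by a representative of an element of $W$, we obtain an elliptic $\xi'\in\g[t]$ that is homogeneous of degree $\nu$ for $\deg_z$. If $\xi'$ has a non-zero component in $\g_\gamma t^k$, then
\[
(\gamma,z)=\nu-k\le\nu .
\]
Fix $j$. As $\xi'$ is elliptic, it does not lie in the parabolic subalgebra spanned over $F$ by $\mathfrak t$ and the $\g_\gamma$ with $(\gamma,\varpi_j^\vee)\le0$. So it has a component with $(\gamma,\varpi_j^\vee)>0$. For this $\gamma$ we get $(\ap_j,z)\le(\gamma,z)\le\nu$.

(ii) Put $x'=x+\varepsilon\rho^\vee$, where $0<\varepsilon<1/(mh)$. This point lies in an alcove whose closure contains $x$. Let $B\subset P$ be the corresponding Iwahori subgroup.

For $\lambda\in Q^\vee$, let $z'=u(x'+\lambda)$ be the dominant $W$-conjugate of $x'+\lambda$. Let $v_\lambda$ be the dominant element with $z'\in v_\lambda\cA$. It records the relative position of $B$ and $t^\lambda o$. By the Bruhat decomposition, the affine Grassmannian is the union of the cells $Bt^\lambda o$, and their closure order is the Bruhat order on the $v_\lambda$.

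Put $z=u(x+\lambda)$. For every root $\ap$ we have $(\ap,z)\in\frac1m\Z$ and $|(\ap,z'-z)|<1/m$. In particular, $z$ is dominant. Suppose that $X_\xi$ meets $Bt^\lambda o$, and let $k\delta-\ap\in N(v_\lambda)$. Then $0<k<(\ap,z')$, and by (i)
\[
k\le(\ap,z)\le(\ap,x)<(\ap,x').
\]
Hence $k\delta-\ap\in N(v_0)$. So $v_\lambda\le v_0$ in the weak order, and therefore in the Bruhat order. This gives $Bt^\lambda o\subset\overline{Bo}\subset\overline{Po}$.

Finally, $\dim Po$ is the number of affine roots $\beta$ with $\beta(x)\ge0>\beta(0)$, which is the stated sum.
\end{proof}

If $\xi$ involves only roots of height at most $1$, as do the elements of a Kostant slice, then homogeneity gives $\xi\in\g[t]$. In that case $o\in X_\xi$, so $\overline{Po}$ is the smallest closed $P$-stable set containing $X_\xi$.

\section{Concluding remarks}

\noindent
We end with three problems that the argument above does not settle.

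1. In a twisted type, suppose that $b$ is prime to $h$ but not to $r$. When is there a greatest $b$-core?

2. For which pairs $b,b'$ does the set of elements that are both $b$-cores and $b'$-cores have a greatest element? For $b,b'=h\pm1$ these are the minimax elements of \cite{pan}, and already in type $A_3$ there is no greatest one. For containment of partitions, the case of pairwise coprime $h,b,b'$ is treated by Aggarwal \cite{agg}.

3. Sulzgruber \cite{sul} conjectured that a $b$-core is determined by its rational Shi tableau, and proved this in type $A$. Can Theorem~\ref{box} be used to reconstruct a core from its tableau in the other types?

\end{document}
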